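\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Def}{{\mathcal D}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title[The magnetic partition function]{The disk maximizes the magnetic partition function in weak fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laugesen and Siudeja asked whether the disk maximizes the partition function of the magnetic Dirichlet Laplacian among plane domains of given area and flux. We prove that it does among all simply connected domains, at every temperature, when the flux lies below a universal threshold. For every larger flux we prove the same at high and at low temperature. No boundary regularity is assumed, and the inequality has a remainder of optimal order. For arbitrary open sets the inequality holds after averaging over a centered Gaussian flux, and it holds at fixed flux up to an exponentially small error.
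\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection*{Overview}
Among plane domains of given area, the disk has the largest Dirichlet heat trace at every time, by a theorem of Luttinger \cite{L73}. It also has the lowest ground state energy in a constant magnetic field, by a theorem of Erd\H{o}s \cite{E96}. Laugesen and Siudeja \cite{LS} asked whether the two theorems have a common extension: does the disk maximize the \emph{magnetic} heat trace?

Neither proof adapts. Luttinger rearranges a positive path integral, and the field puts an oscillating phase into that integral. Erd\H{o}s works with the level sets of one eigenfunction. Nor can one compare term by term, since in weak fields the disk fails to minimize even the second eigenvalue.

We answer the question affirmatively for simply connected domains in weak fields, with one threshold that serves for all domains and all times. In strong fields we answer it for short and for long times. The question remains open for strong fields at intermediate times, and for multiply connected sets we obtain only averaged and approximate versions.

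\subsection*{Formulating the problem}
Let $\Omega\subset\R^2$ be open, with finite area $A$. Given a flux $\beta\in\R$, put $F=\frac{\beta}{2A}(-x_2,x_1)$ and let $\lambda_1\le\lambda_2\le\dots$ be the Dirichlet eigenvalues of $(i\nabla+F)^2$ on $\Omega$. The partition function
\[
Z_\beta(\Omega,t)=\sum_{j=1}^\infty e^{-\lambda_jAt},\qquad t>0,
\]
is scale invariant and even in $\beta$. Write $D$ for the centered disk of area $1$, and $\D$ for the unit disk. The question is whether the deficit
\[
\Def_\beta(\Omega,t)=Z_\beta(D,t)-Z_\beta(\Omega,t)
\]
is always nonnegative.

For a simply connected domain, let $\dot r$ be the maximal conformal radius, that is, the maximum of $|f'(0)|$ over conformal maps $f$ of $\D$ onto $\Omega$. We measure the departure from roundness by
\[
\delta(\Omega)=1-\pi\dot r^2/A .
\]
This number lies in $[0,1)$ and vanishes only for disks.

\section{\bf Main results}

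\subsection*{Simply connected domains}

\begin{theorem}[Magnetic Luttinger inequality]\label{main}
There are universal constants $\beta_0,c_0>0$ and a locally bounded function $t_1(\beta)$ with the following property. Suppose $\beta\in\R$ and $t>0$ satisfy at least one of the conditions
\begin{enumerate}
\item[(a)] $|\beta|\le\beta_0$,
\item[(b)] $|\beta|\,t\log(e^t+1/t)\le c_0$,
\item[(c)] $t\ge t_1(\beta)$.
\end{enumerate}
Then there is $c(\beta,t)>0$ such that
\[
Z_\beta(\Omega,t)\le Z_\beta(D,t)-c(\beta,t)\,\delta(\Omega)
\]
for every simply connected domain $\Omega$ of finite area. In particular, disks are the only maximizers in that class.
\end{theorem}

The proof is in Sections \ref{sec:high} and \ref{sec:low}. The first power of $\delta$ is optimal, since Lemma \ref{taylor} gives $\Def_\beta\le C(\beta,t)\delta$. For large flux, condition (b) covers $t\le c/(|\beta|\log|\beta|)$, which is the cyclotron time scale up to a logarithm.

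Because (a) places no restriction on $t$, we may integrate against $t^{s-1}dt$. Together with the main theorem of \cite{LS}, this gives the following.

\begin{corollary}
Let $|\beta|\le\beta_0$. For each $s>1$, disks uniquely maximize the spectral zeta function $\sum_j(\lambda_jA)^{-s}$ among simply connected domains. If $\Omega$ is Lipschitz-starlike and $G\ge1$ is its geometric factor from \cite{LS}, then
\[
Z_\beta(D,Gt)\le Z_\beta(\Omega,t)\le Z_\beta(D,t)\qquad\text{for all }t>0 .
\]
\end{corollary}

\subsection*{Arbitrary open sets}
The next theorem is the starting point of the proof. It holds for all fluxes, times and topologies.

\begin{theorem}[Averaged and approximate inequalities]\label{general}
Let $\Omega$ be an open set of finite area and let $t>0$.
\begin{enumerate}
\item[(i)] Let $\nu$ be a symmetric probability measure on $\R$ whose Fourier transform is nonnegative and nonincreasing on $[0,\infty)$, for example a centered Gaussian of any variance. Then $\int\Def_\beta(\Omega,t)\,d\nu(\beta)\ge0$.
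\item[(ii)] For every $\beta\neq0$,
\begin{equation}\label{approx}
\Def_\beta(\Omega,t)\ge\tfrac12\Def_0(\Omega,t)-t^{-1}e^{-3/(|\beta|t)} .
\end{equation}
\end{enumerate}
\end{theorem}

Removing the error in \eqref{approx} takes two more ingredients. First, in conformal coordinates the partition function is a smooth function on the unit sphere of the Bergman space, however rough the domain is. Second, Luttinger's inequality is stable, with constants that are powers of $t$ as $t\to0$. Powers of $t$ dominate the exponential error, and smoothness carries the resulting inequality all the way to the disk.

\subsection*{Relevant literature, and the contributions of this paper}
We know of no earlier proof of the inequality for $\beta\neq0$ and finite $t$ that is uniform over simply connected domains. Erd\H{o}s's theorem is the limit $t\to\infty$, and Ghanta, Junge and Morin \cite{GJM} made it quantitative. Baur \cite{B} minimized individual magnetic eigenvalues numerically. For Toeplitz operators on the lowest Landau level, the analogous trace inequalities follow from quantum majorization; see De Palma \cite{DP} and Abreu \cite{A}. For the Neumann question in \cite{LS}, in the form given to it by Fournais and Helffer, a weak-field theorem is due to Colbois, L\'ena, Provenzano and Savo \cite{CLPS}. Part (a) of Theorem \ref{main} plays that role for the partition function.

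Several of our tools have precedents. Theorem \ref{general} applies the inequality of Brascamp, Lieb and Luttinger \cite{BLL} to a signed area, which is linear in each coordinate direction. That observation goes back to the random simplex inequalities of Blaschke and Busemann \cite{Bu}; see also Christ and Maldague \cite{CM}. Conformal weights were used for spectral sums by P\'olya and Schiffer and by Laugesen and Morpurgo \cite{LM}. Second-order analysis at the disk follows Fuglede \cite{F}, and symmetrizing until a set enters the perturbative regime follows Christ \cite{C}. Bounds on spectral functionals that are linear in a shape deficit appear, without a field, in \cite{BLNP}.

\subsection*{Open problems}
Theorem \ref{main} leaves a compact interval of times for each $|\beta|>\beta_0$. In that interval we do not even know that the coefficients $\eta_k^\beta$ of Lemma \ref{taylor} are nonnegative. It would also be good to have a numerical value for $\beta_0$.

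For multiply connected sets, \eqref{approx} and Proposition \ref{stable} show that a counterexample in the range (b) must have Fraenkel asymmetry at most $e^{-c/(|\beta|t)}$. We have not excluded such sets.

\section{\bf Results for the Pauli operator}

The Dirichlet eigenvalues of the planar Pauli operator are the numbers $\lambda_j\pm|\beta|/A$; see \cite{LS}. Its scale invariant partition function is therefore $2\cosh(\beta t)Z_\beta(\Omega,t)$. Hence Theorem \ref{main} holds for the Pauli operator as well, with no shift of the spectrum.

\section{\bf Symmetrization with L\'evy area --- proof of Theorem \ref{general}}

From now on $\beta\ge0$. Let $\omega:[0,t]\to\R^2$ be the Brownian bridge from $0$ to $0$ with generator $\Delta$, and let $\A=\frac12\int(\omega_1d\omega_2-\omega_2d\omega_1)$ be its L\'evy area. For a bounded even function $\phi$, define
\[
W_\phi(E)=\frac1{4\pi t}\int_{\R^2}\mathbb E\big[\phi(\A)\,1\{x+\omega[0,t]\subset E\}\big]\,dx .
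\]
By the Feynman--Kac--It\^o formula \cite{BHL}, the Dirichlet heat trace of an open set $\Omega$ in a field of strength $B$ equals $W_\phi(\Omega)$ with $\phi(a)=\cos Ba$. In particular $W_1$ is the nonmagnetic heat trace. L\'evy's formula $\mathbb Ee^{iB\A}=Bt/\sinh Bt$ says that $\A$ has a logistic distribution. Thus
\begin{equation}\label{tail}
|W_\phi(E)|\le\frac{|E|}{4\pi t}\,\mathbb E|\phi(\A)|,\qquad \mathbb P(|\A|>r)\le2e^{-\pi r/t}.
\end{equation}

The polarization of $\Omega$ with respect to an open half-plane $H$, with reflection $\sigma$ in $\partial H$, is $((\Omega\cup\sigma\Omega)\cap H)\cup(\Omega\cap\sigma\Omega)$. The last assertion of the next lemma is known \cite{BS}.

\begin{lemma}\label{sym}
Let $\phi\ge0$ be continuous, even, and nonincreasing on $[0,\infty)$. On open sets of finite area, $W_\phi$ does not decrease under Steiner symmetrization, nor when the set is replaced by a disk of the same area. Also, $W_1$ does not decrease under polarization.
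\end{lemma}

\begin{proof}
Let $p_s$ be the free heat kernel. With $z_j=(x_j,y_j)$ and cyclic indices, put
\[
W^n_\phi(E)=\int_{E^n}\phi\Big(\frac12\sum_j(x_jy_{j+1}-x_{j+1}y_j)\Big)\prod_{j=1}^np_{t/n}(z_j-z_{j+1})\,dz .
\]
The inequality of \cite{BLL} states that $\int_{\R^n}\prod_i g_i(\ell_i(y))\,dy$, with $g_i\ge0$ and $\ell_i$ linear forms, does not decrease when each $g_i$ is replaced by its symmetric decreasing rearrangement. For fixed $x_1,\dots,x_n$ the argument of $\phi$ is a linear form in $y$. Hence $W_\phi^n$ does not decrease under Steiner symmetrization in the $y$-direction. By rotation invariance the same holds in every direction. Some sequence of Steiner symmetrizations converges in measure to the disk \cite{BLL}, and $W^n_\phi$ is continuous under that convergence. This gives the comparison with the disk.

For polarization, take $z_j\in H$ and sum over the choices $z_j$ or $\sigma z_j$, labeled by $s_j=\pm1$. Each heat kernel has the form $a+bs_js_{j+1}$ with $a,b\ge0$, and each indicator has the form $u_j+v_js_j$ with $u_j\ge0$. The sum is a polynomial in the $v_j$ with nonnegative coefficients. Polarization replaces $v_j$ by $|v_j|$, so it does not decrease the sum.

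Now let $n=2^m\to\infty$. The area of the inscribed polygon tends to $\A$ in probability. Write $\#$ for any of the three rearrangements. For open $E\Subset\Omega$ we obtain
\[
W_\phi(E)\le\liminf W^n_\phi(E)\le\limsup W_\phi^n(E^\#)\le W_\phi(\overline{E^\#})\le W_\phi(\Omega^\#).
\]
The last step holds because these rearrangements preserve the inclusion of an $\e$-neighborhood of $E$ in $\Omega$ \cite{BrS}. Finally let $E$ increase to $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Scale $\Omega$ to have area $1$. For (i), apply Lemma \ref{sym} with $\phi(a)=\int\cos(\beta a)\,d\nu(\beta)$.

For (ii), write $\cos\beta a=\frac12+\phi(a)+\chi(a)$, where $\phi$ and $\chi$ are the restrictions of $\cos\beta a-\frac12$ to $|\beta a|\le\pi/3$ and to $|\beta a|>\pi/3$. Lemma \ref{sym} applies to $\phi$. Since $-\frac32\le\chi\le\frac12$, the bounds \eqref{tail} give
\[
W_\chi(D)-W_\chi(\Omega)\ge-\frac1{\pi t}\,e^{-\pi^2/(3\beta t)} .\qedhere
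\]
\end{proof}

\section{\bf The conformal transformation}\label{sec:conf}

Put
\[
\Lambda=e^t+1/t>3 .
\]
The letters $C$ and $c$ denote positive universal constants that may change from line to line.

\subsection*{Weights on the disk}
Let $X$ be the Banach space of real functions $\varrho$ on $\D$ with finite norm
\[
\|\varrho\|_X=\sup_\D\,(1-|w|^2)^2|\varrho|+\Big(\int_\D(1-|w|^2)^2\varrho^2\Big)^{1/2}.
\]
This norm is invariant under $\varrho\mapsto(\varrho\circ m)|m'|^2$ for each automorphism $m$ of $\D$. The Bergman space of holomorphic functions in $L^2(\D)$ has norm $\|\cdot\|$ and orthonormal basis $e_k=\sqrt{(k+1)/\pi}\,w^k$. The bound $(1-|w|^2)|a(w)|\le\|a\|/\sqrt\pi$ and direct calculation give
\begin{equation}\label{Xbounds}
\|\Real(a\bar b)\|_X\le C\|a\|\|b\|,\qquad \big\||e_k|^2\big\|_X+\|\Real(e_0e_k)\|_X\le Ck^{-1/2}.
\end{equation}

Let $\Gamma$ be the Green function of $\D$, and put $F_\varrho=-\nabla^\perp\int\Gamma(\cdot,y)\varrho(y)\,dy$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Then $\operatorname{curl}F_\varrho=\varrho$. Give $H^1_0(\D;\mathbb C)$ the Dirichlet inner product. Let $M_\varrho$ and $L_\varrho$ be the operators on this space whose quadratic forms are
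\[
\int_\D\varrho|u|^2\qquad\text{and}\qquad\int_\D|(i\nabla+\beta F_\varrho)u|^2 .
\]

\begin{lemma}\label{operator}
The map $\varrho\mapsto K_\varrho=L_\varrho^{-1/2}M_\varrho L_\varrho^{-1/2}$ is smooth from $X$ to the self-adjoint Hilbert--Schmidt operators, jointly with $\beta$. On a fixed bounded subset of $X$, it and its first three derivatives are bounded by $C(1+\beta)^C$. If $f$ maps $\D$ conformally onto a domain $\Omega$ of area $1$ and $\varrho=|f'|^2$, then the eigenvalues of $K_\varrho$ are the numbers $1/\lambda_j(\Omega)$.
\end{lemma}

\begin{proof}
We have $\|M_\varrho\|_{HS}^2=\iint\Gamma(w,y)^2\varrho(w)\varrho(y)$. By conformal invariance, the finite number $\int\Gamma(w,y)^2(1-|y|^2)^{-2}dy$ is independent of $w$. Schur's test therefore gives $\|M_\varrho\|_{HS}\le C\|\varrho\|_X$.

Next, $|F_\varrho(0)|\le C\int(1-|y|^2)|y|^{-1}|\varrho(y)|\,dy\le C\|\varrho\|_X$. By conformal invariance again,
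\[
(1-|w|^2)|F_\varrho(w)|\le C\|\varrho\|_X .
\]
The Hardy and diamagnetic inequalities say that
\[
\int\frac{|u|^2}{(1-|w|^2)^2}\le\int\big|\nabla|u|\big|^2\le\int|(i\nabla+\beta F_\varrho)u|^2 .
\]
It follows that $L_\varrho$ is a bounded quadratic polynomial in $\beta\varrho$, and that $L_\varrho\ge(1+C\beta\|\varrho\|_X)^{-2}$. The formula $L^{-1/2}=\pi^{-1}\int_0^\infty(L+s)^{-1}s^{-1/2}ds$ now gives the smoothness and the bounds.

Finally, the magnetic Dirichlet integral is conformally invariant. The pullback of $F$ under $f$ has curl $\beta\varrho$, so it differs from $\beta F_\varrho$ by a gradient, which a gauge transformation removes. Smooth compactly supported functions form a core for both problems, and the min-max principle identifies the eigenvalues.
\end{proof}

\begin{lemma}\label{trace}
Suppose $g(0)=g'(0)=0$ and $g''\in H^2(\R)$. Then $T\mapsto\Tr g(T)$ is $C^3$ on the self-adjoint Hilbert--Schmidt operators. It and its first three derivatives are bounded by $C\|g''\|_{H^2}(1+\|T\|_{HS})^2$.
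\end{lemma}

\begin{proof}
Write $g''(x)=\int e^{i\xi x}\gamma(\xi)\,d\xi$, so that $\int(1+|\xi|)|\gamma|\le C\|g''\|_{H^2}$. Then
\[
\Tr g(T)=\int\xi^{-2}\,\Tr(1+i\xi T-e^{i\xi T})\,\gamma(\xi)\,d\xi .
\]
By Duhamel's formula, the second and third derivatives in $T$ of the factor multiplying $\gamma$ are bounded by $C$ and $C|\xi|$. That factor and its first derivative vanish at $T=0$.
\end{proof}

Take $g(x)=e^{-t/x}$ for $x>0$ and $g(x)=0$ otherwise, and put $\ZZ_\beta(\varrho)=\Tr g(K_\varrho)$. Then $\ZZ_\beta(|f'|^2)=Z_\beta(\Omega,t)$ in the setting of Lemma \ref{operator}. If $\beta\le\Lambda$, the first three derivatives of $\ZZ_\beta$ are bounded by $\Lambda^C$ on a fixed bounded subset of $X$.

\subsection*{Coordinates near the disk}
For $h=\sum_{k\ge1}h_ke_k$, put
\[
\varrho_h=\frac{|e_0+h|^2}{1+\|h\|^2}.
\]
The weight $\varrho_0=1/\pi$ represents $D$. Given a simply connected $\Omega$ of area $1$, choose $f$ with $f'(0)=\dot r$. Then $(1-|w|^2)|f'(w)|$ is maximal at $0$, so $f''(0)=0$. Therefore
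\begin{equation}\label{chart}
|f'|^2=\varrho_h\quad\text{with}\quad h_1=0,\qquad\delta(\Omega)=\frac{\|h\|^2}{1+\|h\|^2}.
\end{equation}

\begin{lemma}\label{taylor}
Let $\beta\le\Lambda$. There are real numbers $\eta_k^\beta$ and $\eta^\beta_\infty$, depending on $t$ and bounded by $\Lambda^C$, such that
\[
\Big|\ZZ_\beta(\varrho_0)-\ZZ_\beta(\varrho_h)-\sum_{k\ge1}\eta_k^\beta|h_k|^2\Big|\le\Lambda^C\|h\|^3\qquad\text{for }\|h\|\le1,
\]
and $|\eta_k^\beta-\eta_\infty^\beta|\le\Lambda^Ck^{-1/2}$. Moreover $\eta_\infty^0\ge\Lambda^{-C}$. For $\beta>\Lambda$ the same holds with constants depending on $\beta$.
\end{lemma}

\begin{proof}
By \eqref{Xbounds}, $h\mapsto\varrho_h$ is smooth into $X$, so Taylor's formula applies. Rotations of $\D$ preserve $\ZZ_\beta$ and act by $h_k\mapsto e^{ik\theta}h_k$. Hence there is no linear term, and the quadratic term contains only the products $|h_k|^2$.

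For $h=\e e_k$ we have $\varrho_h=\varrho_0+2\e\Real(e_0e_k)+\e^2(|e_k|^2-\varrho_0)+O(\e^3)$. With derivatives taken at $\varrho_0$, this gives
\[
\eta_k^\beta=\ZZ_\beta'[\varrho_0]-\ZZ_\beta'\big[|e_k|^2\big]-2\ZZ_\beta''\big[\Real(e_0e_k),\Real(e_0e_k)\big].
\]
Put $\eta_\infty^\beta=\ZZ_\beta'[\varrho_0]$ and use \eqref{Xbounds}. When $\beta=0$ we have $\ZZ_0(s\varrho_0)=\sum e^{-t\lambda_j(D)/s}$, so $\eta_\infty^0\ge t\lambda_1(D)e^{-t\lambda_1(D)}\ge\Lambda^{-C}$.
\end{proof}

\section{\bf Perturbation analysis}

Lemma \ref{taylor} shows that $\eta_k^0$ is positive for large $k$. Polarization transfers this positivity to every $k\ge2$, because it creates corners and hence high frequencies. We first relate boundary perturbations to the coordinate $h$, following Warschawski \cite{W}.

\begin{lemma}\label{theodorsen}
Let $p(\theta)=p_0+\Real\sum_{n\ge1}p_ne^{in\theta}$ be real and Lipschitz. After scaling to area $1$, the domain $\Omega_\e=\{r<e^{\e p(\theta)}\}$ is represented by a weight $\varrho_{h(\e)}$ such that
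\[
h(\e)/\e\to\sum_{n\ge1}\sqrt{n+1}\,p_ne_n\qquad\text{in the Bergman norm, as }\e\to0.
\]
\end{lemma}

\begin{proof}
Let $f:\D\to\Omega_\e$ be conformal with $f(0)=0<f'(0)$. Write $f(e^{i\varphi})=e^{\e p(\theta)+i\theta}$ with $\theta=\theta(\varphi)$. The boundary is rectifiable, so $\Phi=wf'/f$ belongs to the Hardy space $H^1$. Its boundary values are $\theta'(1-i\e p'(\theta))$.

Thus $|\Imag\Phi|\le\e\ell\Real\Phi$ throughout $\D$, where $\ell$ is the Lipschitz constant of $p$. On each circle $|w|=r$, the functions $\Real\Phi-1$ and $\Imag\Phi$ have equal $L^2$ norms. Hence $\Phi-1=O(\e)$ in the Hardy space $H^2$.

Integrating, we find that $\log(f/w)=O(\e)$ uniformly. So $\theta-\varphi=O(\e)$, and $f'-1=O(\e)$ in $H^2$. On the boundary, $\Real\log(f/w)=\e p(\varphi)+O(\e^2)$. Therefore the $n$-th Taylor coefficient of $f'/f'(0)$ is $\e(n+1)p_n+O(\e^2)$. The lemma follows because the Hardy space $H^2$ embeds compactly in the Bergman space.
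\end{proof}

\begin{lemma}\label{hessian}
$\eta_k^0\ge\Lambda^{-C}$ for all $k\ge2$.
\end{lemma}

\begin{proof}
By Lemmas \ref{taylor} and \ref{theodorsen},
\[
\Def_0(\Omega_\e,t)=\e^2\sum_{n\ge1}(n+1)\eta_n^0|p_n|^2+o(\e^2).
\]
Luttinger's inequality (Lemma \ref{sym}) shows that every $\eta_n^0$ is nonnegative. By Lemma \ref{taylor}, there is an integer $N\le\Lambda^C$ such that $\eta_n^0\ge\Lambda^{-C}$ for $n\ge N$.

Let $2\le k<N$ and $p=\sin k\theta$. Polarization with respect to the upper half-plane replaces $p$ by the odd function that equals $|\sin k\theta|$ on $(0,\pi)$. Write that function as $\sum b_n\sin n\theta$. Lemma \ref{sym} gives
\[
(k+1)\eta_k^0\ge\sum_n(n+1)\eta_n^0b_n^2 .
\]
On $(0,\pi)$, the distribution $(\partial_\theta^2+k^2)|\sin k\theta|$ consists of point masses of size $2k$ at $j\pi/k$, for $1\le j<k$. Hence
\[
(k^2-n^2)\,b_n=\frac{4k}\pi\sum_{j=1}^{k-1}\sin\frac{nj\pi}k .
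\]
Choose $n\in[N,3N]$ with $n\equiv1\pmod{2k}$. The sum then equals $\cot(\pi/2k)\ge1$, and so $|b_n|\ge n^{-2}$. Thus $\eta_k^0\ge n^{-4}\eta_n^0\ge\Lambda^{-C}$.
\end{proof}

\section{\bf Stability of Luttinger's inequality}

For a set $E$ of area $1$, let $\alpha(E)=\min_x|E\triangle(D+x)|$ be its Fraenkel asymmetry.

\begin{proposition}\label{stable}
Every open set $E$ of area $1$ satisfies $\Def_0(E,t)\ge\Lambda^{-C}\alpha(E)^6$. Every simply connected domain of finite area satisfies $\Def_0(\Omega,t)\ge\Lambda^{-C}\delta(\Omega)$.
\end{proposition}

We use the following known estimate. If $\Omega$ is simply connected, with area $1$ and inradius $r_{\rm in}$, then
\begin{equation}\label{FK}
\lambda_1(\Omega)-\lambda_1(D)\ge c(\beta)\,(1-\sqrt\pi\,r_{\rm in})^4\ge\frac{c(\beta)}{16}\,\delta(\Omega)^4,
\end{equation}
where $c(\beta)>0$ can be taken constant on bounded sets of $\beta$. The first inequality, with a better exponent, is due to Hansen and Nadirashvili \cite{HN} for $\beta=0$ and to Ghanta, Junge and Morin \cite{GJM} in general. It extends from smooth domains to all domains of finite area by exhaustion. The second inequality holds because $\dot r\ge r_{\rm in}$.

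\begin{lemma}\label{compare}
If $\Omega$ is simply connected with area $1$, then
\[
\alpha(\Omega)\le C\delta(\Omega)^{1/3}\qquad\text{and}\qquad\delta(\Omega)^4\le\Lambda^C\big(\alpha(\Omega)+\Def_0(\Omega,t)\big).
\]
\end{lemma}

\begin{proof}
The map in \eqref{chart} has the form $f=f(0)+\sqrt{(1-\delta)/\pi}\,w+g$, where $g(0)=0$ and $\|g'\|^2=\delta$. By Cauchy--Schwarz, $|g(w)|^2\le-\frac\delta\pi\log(1-|w|^2)$. Rouch\'e's theorem on the circle $|w|=1-\delta$ shows that $\Omega$ contains a disk of radius $\pi^{-1/2}-C\delta^{1/3}$. This proves the first bound.

For the second, let $\Omega'=\Omega\cup(D+x)$ with $x$ optimal, so that $|\Omega'|\le1+\alpha$. Lemma \ref{sym} gives
\[
W_1(\Omega')\le\ZZ_0\big((1+\alpha)\varrho_0\big)\le W_1(D)+\Lambda^C\alpha .
\]
Each nonmagnetic eigenvalue of $\Omega'$ is at most the corresponding eigenvalue of $\Omega$. Also $\lambda_1(\Omega')\le\lambda_1(D)$. Hence
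\[
e^{-t\lambda_1(D)}-e^{-t\lambda_1(\Omega)}\le W_1(\Omega')-W_1(\Omega)\le\Def_0(\Omega,t)+\Lambda^C\alpha .
\]
The left side is at least $\Lambda^{-C}\min\{1,\lambda_1(\Omega)-\lambda_1(D)\}$. Now apply \eqref{FK}.
\end{proof}

Write $S_\theta$ for Steiner symmetrization in the direction $\theta$.

\begin{lemma}\label{twodir}
If $|E|=1$, then $\alpha(E)^2\le C\max\{\alpha(S_0E),\alpha(S_{\pi/2}E)\}$.
\end{lemma}

\begin{proof}
Call the maximum $\e$. After a translation, the two coordinate marginals of $1_E$ are within $\e$ of those of $1_D$ in $L^1(\R)$. Let $R^2=1/\pi$ and
\[
V(x)=\min\{x_1^2,R^2\}+\min\{x_2^2,R^2\}-R^2 .
\]
Then $\int_EV-\int_DV\le2R^2\e$. Since $V\ge0$ outside $D$ and $V=|x|^2-R^2$ in $D$, we obtain
\[
2R^2\e\ge\int_{D\setminus E}(R^2-|x|^2)\,dx\ge\frac{|D\setminus E|^2}{2\pi}\ge\frac{\alpha(E)^2}{8\pi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
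All sets below have area $1$ unless stated otherwise.

\emph{Step 1: simply connected domains of small asymmetry.} By \eqref{chart} and Lemmas \ref{taylor} and \ref{hessian}, there is $C_1$ such that $\Def_0\ge\Lambda^{-C_1}\delta$ whenever $\delta\le\Lambda^{-C_1}$. By Lemma \ref{compare}, there is $\e=\Lambda^{-C_2}$ such that $\alpha\le2\e$ and $\Def_0\le\e$ together imply $\delta\le\Lambda^{-C_1}$. If instead $\Def_0>\e$, then $\Def_0\ge\e\delta$. Therefore
\begin{equation}\label{near}
\Def_0(\Omega,t)\ge\Lambda^{-C}\delta(\Omega)\ge\Lambda^{-C'}\alpha(\Omega)^3
\end{equation}
for every simply connected $\Omega$ with $\alpha(\Omega)\le2\e$.

\emph{Step 2: Steiner symmetric sets.} Let $E$ be open and Steiner symmetric about the horizontal axis, with $\alpha(E)\le\e$. The sets $E_n=E\cup\{|x_2|<e^{-x_1^2}/n\}$ are simply connected, and $|E_n|\to1$. Rescale them to area $1$. Their asymmetries tend to $\alpha(E)$. By domain monotonicity, $Z_0(E_n,t)\ge Z_0(E,t|E_n|)\to Z_0(E,t)$. Hence \eqref{near} gives $\Def_0(E,t)\ge\Lambda^{-C}\alpha(E)^3$.

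\emph{Step 3: arbitrary open sets.} Assume $\alpha(E)>0$ and put $\e'=\min\{\e,\alpha(E)\}$. Take a sequence of Steiner symmetrizations of $E$ that converges in measure to a disk. Let $E'$ be the set just before the asymmetry first falls below $\e'$.

Then $\alpha(S_\theta E')<\e'$ for one direction $\theta$. By Lemma \ref{twodir}, $\alpha(S_\theta E')\ge c\e'^2$ for another direction. The function $\theta\mapsto\alpha(S_\theta E')$ is continuous, because Steiner symmetrization is an $L^1$ contraction and rotation is continuous in $L^1$. So for some $\theta$,
\[
c\e'^2\le\alpha(S_\theta E')\le\e' .
\]
Lemma \ref{sym} and Step 2 give
\[
\Def_0(E,t)\ge\Def_0(S_\theta E',t)\ge\Lambda^{-C}\e'^6\ge\Lambda^{-C'}\alpha(E)^6 .
\]
This is the first assertion. The second follows from it when $\alpha>2\e$, and from \eqref{near} otherwise.
\end{proof}

\section{\bf High temperature --- proof of Theorem \ref{main}(b)}\label{sec:high}

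Assume $0<\beta t\log\Lambda\le c_0\le1$. Then $\beta\le\Lambda$, and the error in \eqref{approx} is at most
\[
\mathcal E=\Lambda^{1-3/c_0}.
\]
None of the constants so far depends on $c_0$. We may therefore make $\mathcal E$ smaller than any prescribed negative power of $\Lambda$.

We first show that the coefficients $\eta_k^\beta$ are positive. By Lemma \ref{hessian}, $\eta_k^0\ge\eta:=\Lambda^{-C_0}$ for $k\ge2$. We make three choices, in this order.
\begin{itemize}
\item Choose an integer $2\le N\le\Lambda^C$ such that $|\eta_k^\beta-\eta_N^\beta|\le\eta/8$ for $k\ge N$.
\item Choose $\e=\Lambda^{-C}$ such that $\e\sqrt{N+1}<1$ and the remainder in Lemma \ref{taylor} is at most $\eta\e^2/16$ when $\|h\|=\e$, for both fluxes $\beta$ and $0$.
\item Choose $c_0$ such that $\mathcal E\le\eta\e^2/8$.
\end{itemize}
For $2\le k\le N$, the function $e_0+\e e_k$ has positive real part in $\D$, so its primitive is univalent. Thus $\varrho_{\e e_k}$ represents a plane domain, to which \eqref{approx} applies. We get
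\[
\eta_k^\beta\e^2\ge\tfrac12\eta\e^2-\tfrac18\eta\e^2-\mathcal E\ge\tfrac14\eta\e^2 .
\]
Hence $\eta_k^\beta\ge\eta/8$ for all $k\ge2$.

By \eqref{chart} and Lemma \ref{taylor}, there is now a constant $C_3$ such that
\[
\Def_\beta(\Omega,t)\ge\Lambda^{-C_3}\delta(\Omega)\qquad\text{whenever }\delta(\Omega)\le\Lambda^{-C_3}.
\]
If $\delta(\Omega)>\Lambda^{-C_3}$, then \eqref{approx} and Proposition \ref{stable} give $\Def_\beta\ge\Lambda^{-C}\delta-\mathcal E$. After one more reduction of $c_0$, this is at least $\frac12\Lambda^{-C}\delta$. Part (b) is proved, with $c(\beta,t)=\Lambda^{-C}$. The case $\beta=0$ is Proposition \ref{stable}. \qed

\section{\bf Low temperature --- proof of Theorem \ref{main}(c) and (a)}\label{sec:low}

Write $1/\lambda_j(\varrho)$ for the decreasing eigenvalues of $K_\varrho$. The expansion in the next proof is the one found formally in \cite{LS}. Lemma \ref{operator} supplies the remainder estimate.

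\begin{lemma}\label{ground}
The eigenvalue $\lambda_1(D)$ is simple. For small $\|h\|$,
\[
\lambda_1(\varrho_h)-\lambda_1(D)=\sum_{k\ge1}\mu_k|h_k|^2+O(\|h\|^3),\qquad\inf_{k\ge2}\mu_k>0 .
\]
Both bounds are locally uniform in $\beta$.
\end{lemma}

\begin{proof}
Work on $\D$ with field strength $B=\beta/\pi$. Let $\lambda>B$ be the lowest eigenvalue with a radial eigenfunction. For $n\in\mathbb Z$, let $U_n(r)e^{in\theta}$ be the solution at energy $\lambda$ that is regular at the origin, with $U_n$ positive near $0$. We claim that for $n\ne0$ we have $U_n>0$ on $(0,1]$, and that $N_n=U_n'(1)/U_n(1)$ satisfies
\begin{equation}\label{mono}
N_{-n-1}>N_{-n},\qquad N_{n+1}>N_n+1\qquad(n\ge1).
\end{equation}

For negative indices this is Sturm comparison, since the potential $(n/r+Br/2)^2$ increases with $n\ge0$. For $n\ge0$ write $U_n=r^ne^{-Br^2/4}g_n$. Then
\[
\big(r^{2n+1}e^{-Br^2/2}g_n'\big)'=-(\lambda-B)r^{2n+1}e^{-Br^2/2}g_n ,
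\]
so $g_n'<0$ as long as $g_n>0$. Moreover,
\[
\big(r^{2n+3}e^{-Br^2/2}(g_ng_{n+1}'-g_n'g_{n+1})\big)'=-2r^{2n+2}e^{-Br^2/2}g_n'g_{n+1}.
\]
The Wronskian is thus positive up to and including the first zero of $g_{n+1}$ in $(0,1]$, if there is one. At such a zero it would equal $g_ng_{n+1}'\le0$. By induction $g_{n+1}>0$ on $[0,1]$, and the positivity of the Wronskian gives \eqref{mono}. The claim also shows that $\lambda$ is the first eigenvalue and is simple.

A simple eigenvalue of $K_\varrho$ depends smoothly on $(\beta,\varrho)$. Rotation invariance gives the form of the expansion, as in Lemma \ref{taylor}.

To compute $\mu_k$, take $\Omega_\e=\{r<e^{\e\cos k\theta}\}$ with field strength $B$. Put $\sigma=-\frac14(N_k+N_{-k})$, and let $\lambda_\e$ be the first eigenvalue of the disk of radius $e^{\sigma\e^2}$. Take the solutions $U_n$ at energy $\lambda_\e$ and use the variable $s=\log r$. The second $s$-derivative of $U_0$ vanishes at its zero. After normalization, we therefore have
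\[
U_0=s-\sigma\e^2+O(\e^3),\qquad U_n=1+N_ns+O(\e^2)\quad(n\neq0),
\]
for $s=O(\e)$. It follows that the solution
\[
U_0-\frac\e2\sum_\pm U_{\pm k}e^{\pm ik\theta}+\frac{\e^2}4\sum_\pm N_{\pm k}U_{\pm2k}e^{\pm2ik\theta}
\]
has boundary values $O(\e^3)$ in $C^2(\partial\Omega_\e)$. Subtracting an extension of these values and applying the spectral theorem, we obtain $\lambda_1(\Omega_\e)=\lambda_\e+O(\e^3)$.

The disk with the same area as $\Omega_\e$ has radius $e^{\e^2/2+O(\e^4)}$. The flux through $\Omega_\e$ tends to $\beta$, and $\mu_k$ is continuous in the flux. By Lemma \ref{theodorsen},
\[
(k+1)\mu_k=\kappa\,(2+N_k+N_{-k}),
\]
where $\kappa$ is $-\pi/4$ times the derivative of the first eigenvalue of the disk with respect to its radius, at fixed $B$. By Hadamard's formula, $\kappa$ is positive and continuous in $\beta$. Erd\H{o}s's inequality gives $\mu_1\ge0$. Then \eqref{mono} yields $\mu_k\ge\kappa(k-1)/(k+1)\ge\kappa/3$ for $k\ge2$.
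\end{proof}

\begin{proof}[Proof of part (c)]
It suffices to find one time $t_1$ that works for all $\beta$ near a given $\beta_*$. Constants in this proof may depend on $\beta_*$. Let $t\ge1$, and scale $\Omega$ to area $1$.

Choose $a<b<b'$ strictly between the first two eigenvalues of $D$ at flux $\beta_*$. There is $\delta_0>0$ such that, for $\beta$ near $\beta_*$ and $\|h\|^2\le2\delta_0\le1$, we have $\lambda_1(\varrho_h)<a$ and $\lambda_2(\varrho_h)>b'$. By Lemma \ref{ground}, we may also assume that $\lambda_1(\varrho_h)-\lambda_1(D)\ge c\|h\|^2$ whenever $h_1=0$.

Let $\zeta$ be smooth, equal to $1$ on $(-\infty,1/b']$ and to $0$ on $[1/b,\infty)$. With $g$ as in Section \ref{sec:conf},
\[
\sum_{j\ge2}e^{-t\lambda_j(\varrho_h)}=\Tr(\zeta g)(K_{\varrho_h}),\qquad\|(\zeta g)''\|_{H^2}\le Ct^4e^{-bt}.
\]
By Lemmas \ref{operator} and \ref{trace} and rotation invariance, this sum differs from its value at $h=0$ by at most $Ct^4e^{-bt}\|h\|^2$. Hence, if $\delta(\Omega)\le\delta_0$, then
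\[
\Def_\beta(\Omega,t)\ge\big(ct\,e^{-at}-Ct^4e^{-bt}\big)\|h\|^2 .
\]
The coefficient is positive for large $t$.

If $\delta(\Omega)>\delta_0$, then \eqref{FK} gives $\lambda_1(\Omega)\ge\lambda_1(D)+\gamma$ for a fixed $\gamma>0$. By \eqref{tail}, $Z_\beta(\Omega,1)\le1$. Therefore, for large $t$,
\[
Z_\beta(\Omega,t)\le e^{-(t-1)(\lambda_1(D)+\gamma)}\le\tfrac12e^{-t\lambda_1(D)} .
\]
So $\Def_\beta(\Omega,t)\ge\frac12e^{-t\lambda_1(D)}\ge\frac12e^{-t\lambda_1(D)}\delta(\Omega)$.
\end{proof}

\begin{proof}[Proof of part (a)]
Let $T=\sup_{|\beta|\le1}t_1(\beta)<\infty$. The function $t\log(e^t+1/t)$ is bounded on $(0,T]$. Choose $\beta_0\le1$ so small that (b) holds whenever $|\beta|\le\beta_0$ and $t\le T$. For $t\ge T$, condition (c) holds.
\end{proof}

\end{document}
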